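\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{{\varepsilon}}

\title{A short proof of a theorem on dense $B_h[g]$ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cilleruelo, Kiss, Ruzsa and Vinuesa proved that for every $h\ge 2$ and
every small $\e>0$ there is a $B_h[g]$ sequence $A$ with
$g\ll_h \e^{-1}$ and $|A\cap[1,x]|\gg x^{1/h-\e}$.

We deduce this from a single union bound, with a smaller constant. The
idea is to count only the last addends of the representations of an
integer. The same estimate gives their sharper result for $B_3[g]$
sequences.
\end{abstract}

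\section{Introduction}

For a set $A$ of positive integers and $k\ge 1$, let $r_{k,A}(y)$ be the
number of solutions of
$$y=b_1+\cdots+b_k,\qquad b_1\le\cdots\le b_k,\qquad b_i\in A.$$
One calls $A$ a $B_h[g]$ sequence when $r_{h,A}(y)\le g$ for all $y$.
Put $A(x)=|A\cap[1,x]|$. Estimates for $A(x)$ are understood for large
$x$, with constants that may depend on the sequence. Comparing the number
of sums with their size shows that $B_h[g]$ sequences have
$A(x)\ll x^{1/h}$.

\smallskip

Erd\H{o}s and R\'enyi \cite{ER} showed for $h=2$ that the exponent $1/h$
can be approached by taking $g$ large. For $h\ge3$ there is a new
obstacle: representations of one integer may overlap, so in a random
sequence they do not appear independently. Vu \cite{Vu} overcame it with
the sunflower lemma, following Erd\H{o}s and Tetali \cite{ET}, and
reached the exponent $1/h-\e$ with $g\ll_h\e^{-h+1}$. Cilleruelo, Kiss,
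Ruzsa and Vinuesa \cite{CKRV} gave an explicit construction, and also a
probabilistic proof with $g\ll_h\e^{-1}$. Our purpose is to give a short
proof of this last result, in the following form.

\begin{theorem}\label{main}
Let $h\ge2$ and $0<\e<1/h$. There is a $B_h[g]$ sequence $A$ with
$$g\le \frac{(h-1)^{h-1}}{h!}\,\e^{-1}
\qquad\text{and}\qquad A(x)\gg x^{1/h-\e}.$$
\end{theorem}

The constant is at most $e^{h-1}/h$, where \cite{CKRV} has
$2^{h-3}h(h-1)!^2$. Our argument also yields the next theorem, due to
Cilleruelo \cite{C1} for $h=2$ and proved by a separate argument in
\cite{CKRV} for $h=3$.

\begin{theorem}\label{small}
Let $h\in\{2,3\}$, $g\ge1$ and $\e>0$. There is a $B_h[g]$ sequence $A$
with $A(x)\gg x^{\frac{g}{hg+h-1}-\e}$.
\end{theorem}

The shortest earlier approach we know of is the modified greedy algorithm
of Cilleruelo \cite{C2}. At every step it keeps $g$ inequalities in
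force, one for the number of integers with at least $s$ representations
for each $s\le g$, and it bounds the number of candidates that would
violate each of them. The result stated there is
$A(x)\gg x^{g/(hg+h-1)}$ for all $h$ and $g$. This is numerically
stronger than our theorems, and we do not recover it in full. However, the
proof, in the arXiv version, assumes that a new term gives each integer at
most one new representation. This is true for $h=2$ but can fail for
$h\ge3$.\footnote{The step is inequality (2.2) of \cite{C2}. Take $h=3$,
$s=2$, $A_3=\{1,2,3\}$ and $m=10$. Every sum involving $10$ exceeds all the
old sums, so the term $T_{2,3}(10)$ of that inequality is zero, and the
inequality says that no further integer acquires two representations. But
$14=1+3+10=2+2+10$. The example concerns this step only, not the truth of
the theorem stated there.}

\smallskip

We choose the terms $a_1,a_2,\dots$ at random, and for each integer $y$ we
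record only the \emph{times} $n$ at which $y$ gains new representations,
however many it gains. Whatever happened before time $n$, a gain at that
time is unlikely. So the probabilities multiply, and overlaps never have
to be examined. When an integer has too many such times, we delete the
term chosen at the \emph{earliest} one. No disjoint families,
concentration inequalities or auxiliary invariants are needed.

Several ingredients are borrowed. Deleting a few terms of a random
sequence is the alteration method, applied to this problem in
\cite{C1,CKRV}. Passing from $k-1$ to $k$ addends by removing one of them
is the idea behind the key lemma of \cite[Section 3]{CKRV}. Counting the
values of a new term that produce a given sum is the basic step of greedy
constructions such as \cite{C2}. What we add is the use of these times in
place of disjoint representations, together with the rule for deletion.

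Theorem \ref{main} is proved in Section 2 and Theorem \ref{small} in
Section 3. No result from the papers cited is used.

\section{A probabilistic proof of Theorem \ref{main}}

Fix a real number $\gamma>h$, and for $1\le k\le h$ put
$$g_k=\left\lfloor\frac{\gamma-1}{\gamma-k}\right\rfloor
     =1+\left\lfloor\frac{k-1}{\gamma-k}\right\rfloor .$$
Thus $g_1=1$ and $g_k(\gamma-k)>k-1$. Choose $a_1,a_2,\dots$
independently, with $a_n$ uniform in $\{1,\dots,\lceil n^\gamma\rceil\}$,
and let
$$S_k(n)=\{a_{i_1}+\cdots+a_{i_{k-1}}+a_n \ : \ 1\le i_1,\dots,i_{k-1}\le n\}$$
be the set of sums of $k$ terms whose largest index is $n$. Indices may be
repeated, and $S_1(n)=\{a_n\}$.

\begin{definition}
An index $n$ is $k$-bad if some $y\in S_k(n)$ also lies in $S_k(m)$ for at
least $g_k$ indices $m>n$. It is bad if it is $k$-bad for some $k\le h$,
and good otherwise.
\end{definition}

\begin{lemma}\label{rare}
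There is $\delta>0$ such that $\PP(n\text{ is bad})\ll n^{-\delta}$.
\end{lemma}

\begin{proof}
Fix $k\le h$ and an integer $y$. Given $a_1,\dots,a_{m-1}$, each of the
$m^{k-1}$ choices of $i_1,\dots,i_{k-1}\le m$ makes
$y=a_{i_1}+\cdots+a_{i_{k-1}}+a_m$ a linear equation in $a_m$ with a
positive coefficient, so it has at most one solution. Hence
$$\PP\bigl(y\in S_k(m)\mid a_1,\dots,a_{m-1}\bigr)\le m^{k-1-\gamma}.$$
Now fix $a_1,\dots,a_n$. Since $S_k(m)$ depends only on $a_1,\dots,a_m$,
successive conditioning shows that, for $n<m_1<\cdots<m_{g_k}$, the
probability that $y$ lies in every $S_k(m_i)$ is at most
$\prod_i m_i^{k-1-\gamma}$. Summing over the $m_i$ and over the at most
$n^{k-1}$ elements $y$ of $S_k(n)$, we get
$$\PP(n\text{ is $k$-bad})
\le n^{k-1}\Bigl(\sum_{m>n}m^{k-1-\gamma}\Bigr)^{g_k}
\le n^{k-1}\Bigl(\frac{n^{k-\gamma}}{\gamma-k}\Bigr)^{g_k}
\ll n^{k-1-g_k(\gamma-k)}.$$
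The last exponent is negative for each $k\le h$.
\end{proof}

\begin{theorem}\label{general}
For every $\gamma>h$ there is a $B_h[g_1\cdots g_h]$ sequence $A$ with
$A(x)\gg x^{1/\gamma}$.
\end{theorem}

\begin{proof}
By Lemma \ref{rare}, $\E\bigl(\sum_{n\text{ bad}}1/n\bigr)<\infty$. Fix an
outcome for which $\sum_{n\text{ bad}}1/n$ converges, and let
$A=\{a_n : n\text{ is good}\}$. For every $y$ and every $k\le h$,
\begin{equation}\label{few}
y\in S_k(n)\ \text{ for at most $g_k$ good indices $n$,}
\end{equation}
because the smallest of $g_k+1$ such indices would be $k$-bad. The case
$k=1$ says that the terms with good indices are distinct.

We show by induction on $k\le h$ that $r_{k,A}(y)\le g_1\cdots g_k$ for
all $y$, the case $k=1$ being trivial. Write a representation of $y$ using
$k$ good indices, and let $n$ be the largest of them. By (\ref{few}) there
are at most $g_k$ possibilities for $n$. For each one, the other $k-1$
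addends represent $y-a_n$, which they can do in at most
$g_1\cdots g_{k-1}$ ways. This completes the induction.

Finally, the number of bad indices in $(N/2,N]$ is at most
$N\sum_{n>N/2,\ n\text{ bad}}1/n=o(N)$. As $a_n\le 2n^\gamma$, it follows
that $A(2N^\gamma)\ge N/3$ for large $N$, and so $A(x)\gg x^{1/\gamma}$.
\end{proof}

To obtain Theorem \ref{main}, define $\gamma$ by $1/\gamma=1/h-\e$. Then
$g_h\le\frac{\gamma}{\gamma-h}=\frac1{h\e}$, while for $k<h$ we have
$g_k\le1+\frac{k-1}{h-k}=\frac{h-1}{h-k}$. Therefore
$$g_1\cdots g_h\le\frac{(h-1)^{h-1}}{(h-1)!}\cdot\frac1{h\e}
=\frac{(h-1)^{h-1}}{h!}\,\e^{-1},$$
and Theorem \ref{main} is proved.

\section{Sequences with $r_{2,A}$ or $r_{3,A}$ bounded}

Theorem \ref{small} only requires another choice of $\gamma$. Let
$h\in\{2,3\}$ and take any $\gamma>h+\frac{h-1}{g}$. Then
$\frac{h-1}{\gamma-h}<g$, so $g_h\le g$. The remaining factors are equal
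to $1$: we always have $g_1=1$, and when $h=3$ the inequality $\gamma>3$
gives $g_2=1+\lfloor\frac1{\gamma-2}\rfloor=1$. Theorem \ref{general} thus
provides a $B_h[g]$ sequence with $A(x)\gg x^{1/\gamma}$. Since $1/\gamma$
can be taken arbitrarily close to $\frac{g}{hg+h-1}$, Theorem \ref{small}
follows.

\begin{remark}
For any $h\ge2$ and $\gamma>2h-1$, all the $g_k$ are equal to $1$. So for
$g=1$ Theorem \ref{general} gives, up to an arbitrarily small loss, the
exponent $1/(2h-1)$ of the classical greedy algorithm. The alteration
argument of \cite{CKRV} achieves this for $h\le3$, and its authors note
that it falls short for $h\ge4$.
\end{remark}

\end{document}
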